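\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{result}[theorem]{Result}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\GL}{GL}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathcal C}
\newcommand{\K}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{The largest maximal cocliques of the Kneser graph on chambers of $\PG(2n-1,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $n\ge3$, let $\Gamma$ be the graph on the chambers of $\PG(2n-1,q)$ in which opposite chambers are adjacent, and let $\alpha$ be its independence number. We classify the independent sets of size $\alpha$ for every $q$; this was known for $q$ large compared with $n$. For $(n,q)\ne(3,2)$ we prove that the second and third largest maximal independent sets have $\alpha-q^{2n(n-1)}+q^n$ and $\alpha-q^{2n(n-1)}+1$ elements, and we classify these sets as well.
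\end{abstract}

\noindent\textbf{Keywords:} Kneser graph, chamber, maximal independent set, Hilton--Milner theorem\\
\textbf{MSC (2020):} 05C69, 51E20, 05D05

\section{Introduction}

A \emph{chamber} of $\PG(2n-1,q)$ is a chain $C=(C_1,\dots,C_{2n-1})$ of subspaces of $V=\F_q^{2n}$ with $\dim C_i=i$. All dimensions in this paper are vector space dimensions. Chambers $C$ and $D$ are \emph{opposite} if $C_i\cap D_{2n-i}=0$ for all $i$. The \emph{Kneser graph on chambers} $\Gamma$ has the chambers as vertices and the opposite pairs as edges. Put
\[
[i]=\frac{q^i-1}{q-1},\qquad \alpha=\frac{[1][2]\cdots[2n]}{q^n+1},\qquad k=q^{2n(n-1)}.
\]

De Beule, Mattheus and Metsch \cite{DMM} proved that $\alpha$ is the independence number of $\Gamma$. It is attained by the set $\C(x)$ of all chambers $C$ for which $C_n$ is incident with a given point or hyperplane $x$. For $n=2$, Heering and Metsch \cite{HM} showed that the three largest sizes of maximal independent sets are $\alpha$, $\alpha-k+q^2$ and $\alpha-k+1$, using a computer for $q\le5$. They classified the sets of these sizes for $q\ge7$. Heering, Lansdown and Metsch \cite{HLM} showed that the sets $\C(x)$ are the only independent sets of size $\alpha$ if $n=2$, and also if $n\ge3$ and $q$ is sufficiently large compared with $n$. For related problems in even projective dimension see \cite{H24,H26}.

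We extend the main theorem of \cite{HM} to all higher odd projective dimensions.

\begin{theorem}\label{T:main}
Let $n\ge3$, let $q$ be a prime power, and let $M$ be a maximal independent set of the Kneser graph on chambers of $\PG(2n-1,q)$.
\begin{enumerate}[\rm(a)]
\item If $(n,q)\ne(3,2)$ and $|M|>\alpha-k$, then $|M|$ equals $\alpha$, $\alpha-k+q^n$ or $\alpha-k+1$.
\item If $(n,q)\ne(3,2)$ and $|M|>\alpha-k$, then up to duality $M$ is one of the three examples in Section~\ref{S:examples}.
\item If $|M|=\alpha$, then $M=\C(x)$ for a point or hyperplane $x$.
\end{enumerate}
\end{theorem}

Part (c) removes the hypothesis on $q$ from \cite{HLM}. Parts (a) and (b) form a sharp Hilton--Milner theorem for chambers. They show that the second largest example is unique up to collineations and dualities, which is false for $n=2$. Our estimates are too weak for the single pair $(n,q)=(3,2)$, where (a) and (b) remain open. No computer search is used.

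As in \cite{HM,HLM}, we weight a subspace by the chambers of $M$ that contain it, and as in \cite{HLM} we average over spreads. The main new tool is a weighted form of the ratio bound (Proposition~\ref{P:ratio}). It forces a substantial part of $M$ to lie over an intersecting family of $n$-spaces. We then locate the point or hyperplane $x$, and an expansion estimate (Proposition~\ref{P:expansion}) gives the exact structure. The Hilton--Milner problem for $n$-spaces of $\F_q^{2n}$, listed as open in \cite{IK}, is not needed in full. For $n=3$ we use its solution in \cite{BBS}. For $n\ge4$ a third moment estimate suffices; this idea is borrowed from work of Ellis, Filmus and Friedgut on permutations \cite{EFF}.

\section{Preliminary results}\label{S:prelim}

In this section $M$ is any independent set of $\Gamma$.

\begin{notation}
\begin{enumerate}[\rm 1.]
\item Throughout, $n\ge3$ and $d=2n$. We put $C_0=0$, $C_d=V$ and
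\[
\delta=k/\alpha,\quad \eps=q^{1-n},\quad \tau=\eps+\eps^2,\quad \theta=1-q^{-n},\quad s=q^{-n/2},\quad w_0=\frac{s}{1+s}.
\]
\item We write $\omega=\prod_{i=1}^n q^{i-1}/[i]$ for the proportion of chambers of $\F_q^n$ opposite to a given one, and $\eta=1-\omega$. Then $\eta$ increases with $n$, and the case $n=3$ gives $\eta\ge 2/(q+2)>w_0$.
\item Random choices are uniform. For real functions on chambers, $\langle f,g\rangle=\E[fg]$ and $\|f\|^2=\langle f,f\rangle$.
\item A function $a$ on the points is \emph{balanced} if its sum is zero. For a subspace $T$, we write $a(T)$ for the sum of $a$ over the points of $T$.
\end{enumerate}
\end{notation}

If $a$ is balanced, counting the hyperplanes $H$ on $T$ through each point gives
\begin{equation}\label{E:dual}
\sum_{H\supseteq T}a(H)=q^{d-1-\dim T}a(T).
\end{equation}

For a function $f$ on the chambers of $\F_q^m$, let $(A_mf)(C)$ be the mean of $f$ over the chambers opposite to $C$. The operator $A_m$ is symmetric.

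\begin{result}[\cite{Brouwer,DMM}]
The $\GL(m,q)$-isotypic components of the space of functions on the chambers of $\F_q^m$ correspond to the partitions $\pi$ of $m$. On the component of $\pi$, the operator $A_m^2$ is the scalar $q^{c(\pi)-\binom m2}$, where $c(\pi)$ is the sum of $j-i$ over the cells $(i,j)$ of $\pi$. The component of $(m)$ consists of the constants. The component of $(m-1,1)$ consists of the functions $C\mapsto\sum_{j=1}^{m-1}a_j(C_j)$, with uniquely determined balanced $a_j$.
\end{result}

The largest values of $c(\pi)-\binom m2$ are $0$, $-m$ and, for $m\ge4$, $2-2m$. Thus $A_m$ has norm $q^{-m/2}$ on the functions of mean zero. So if two sets of chambers of $\F_q^m$ have densities $y,y'$, and no chamber of the first is opposite to one of the second, then
\begin{equation}\label{E:cross}
yy'\le q^{-m}(1-y)(1-y').
\end{equation}
Put $A=A_d$. We decompose a function on the chambers of $V$ as $u=u_0+u_1+u_2$, where $u_0$ is constant, $u_1$ lies in the component $U_1$ of $(d-1,1)$, and $u_2$ lies in the sum $U_2$ of the other components. The norm of $A$ is $q^{-n}$ on $U_1$ and $\eps q^{-n}$ on $U_2$. If $u$ is supported on an independent set, then $\langle u,Au\rangle=0$, and hence
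\begin{equation}\label{E:hoffman}
(q^n+1)(\E u)^2\le\|u\|^2-(1-\eps)\|u_2\|^2.
\end{equation}

A family $\K$ of $n$-spaces is \emph{intersecting} if no two members are complementary. Put $\gamma(\K)=|\K|/\gauss{2n-1}{n-1}$, with the Gaussian coefficient in the denominator.

\begin{result}\label{R:EKR}
Let $\K$ be an intersecting family of $n$-spaces of $V$.
\begin{enumerate}[\rm(a)]
\item {\rm\cite[Theorem 5.3.1]{Newman}} We have $\gamma(\K)\le1$. In case of equality, $\K$ consists of the $n$-spaces incident with a point or a hyperplane.
\item {\rm\cite[Theorem 6.1]{BBS}} If $n=3$ and no point or hyperplane is incident with all members of $\K$, then
\[
\gamma(\K)\le\gamma^*:=\frac{q^5+2q^4+3q^3+2q^2+q+1}{q^6+q^5+2q^4+2q^3+2q^2+q+1}.
\]
\end{enumerate}
\end{result}

The chambers containing an $n$-space $S$ are the pairs $(E,F)$ of a chamber $E$ of $S$ and a chamber $F$ of $V/S$. Fixing $E$ gives a \emph{row} of $S$, and fixing $F$ gives a \emph{column}. If $V=S\oplus T$, we identify $S$ with $V/T$ and $T$ with $V/S$. Then $(E,F)$ on $S$ is opposite to $(E',F')$ on $T$ exactly when $E$ is opposite to $F'$ and $F$ is opposite to $E'$.

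\begin{notation}
\begin{enumerate}[\rm 1.]
\item The \emph{weight} $w=w(S)$ is the density of $M$ among the chambers on $S$. For a family $\K$ put $W(\K)=\sum_{S\in\K}w(S)/\gauss{2n-1}{n-1}$.
\item Let $f$ be the characteristic function of $M$, and let $r_1(C)$ and $r_2(C)$ be the densities of $M$ in the row and in the column of $C$. Put $f''=f-r_1-r_2+w$. Define $z=z(S)\in[0,1]$ by letting $wz$ be the mean of $(f'')^2$ over the chambers on $S$, with $z=0$ if $w=0$.
\item We call $S$ \emph{heavy} if $w>w_0(1-(1-s)z)$, and \emph{light} otherwise. So light spaces have weight at most $w_0$.
\item We write $\K_0$ for the family of heavy $n$-spaces. The family $\K_1$ (respectively $\K_2$) consists of the $n$-spaces with a row (respectively column) in which $M$ has density greater than $\eta$.
\end{enumerate}
\end{notation}

Exactly $\alpha W(\K)$ chambers of $M$ have their $n$-space in $\K$. A \emph{spread} is a set of $q^n+1$ mutually complementary $n$-spaces. A \emph{random spread} is the image of a fixed one under a random element of $\GL(V)$. The expected number of its members in $\K$ is $\gamma(\K)$, and their expected total weight is $W(\K)$.

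\begin{lemma}\label{L:weights}
\begin{enumerate}[\rm(a)]
\item The weights $w,w'$ of complementary $n$-spaces satisfy $ww'\le s^2(1-w)(1-w')$.
\item Each of $\K_0$, $\K_1$, $\K_2$ is intersecting.
\item If $w(S)>0$ and $S\notin\K_0\cup\K_1\cup\K_2$, then
\[
z(S)\ge z_0:=\frac{\omega(\eta-w_0)}{\eta-\omega w_0(1-s)}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
On the chambers of $S$, the function $f$ is the orthogonal sum of $w$, $r_1+r_2-2w$ and $f''$. Their squared norms are $w^2$, $w(1-w-z)$ and $wz$. Opposition between complementary spaces is described by $A_n\otimes A_n$. This operator respects the decomposition and has norms $1$, $s$, $s^2$ on its parts. So complementary spaces with parameters $(w,z)$ and $(w',z')$ satisfy
\[
ww'\le\sqrt{ww'}\Bigl(s\sqrt{(1-w-z)(1-w'-z')}+s^2\sqrt{zz'}\Bigr).
\]
By the Cauchy--Schwarz inequality,
\[
ww'\le\bigl(s(1-w-z)+s^2z\bigr)\bigl(s(1-w'-z')+s^2z'\bigr).
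\]
This implies (a). It also shows that $\K_0$ is intersecting, because heavy means $w>s(1-w-z)+s^2z$.

A set of chambers of $\F_q^n$ of density greater than $\eta$ contains a chamber opposite to any given one. Hence two complementary members of $\K_1$, or of $\K_2$, would carry opposite chambers of $M$. This proves (b).

For (c), let $\E_M$ denote the mean over the chambers of $M$ on $S$. From $wz=\langle f,f''\rangle$, computed on $S$, we get $z=1+w-\E_M[r_1+r_2]$. The mean of $r_1r_2$ over all chambers on $S$ is $w^2$, so $\E_M[r_1r_2]\le w$. As $r_1,r_2\le\eta$, we have $r_1+r_2\le\eta+r_1r_2/\eta$. Therefore $z\ge\omega(1-w/\eta)$. Now insert $w\le w_0(1-(1-s)z)$ and solve for $z$.
\end{proof}

\begin{prop}\label{P:ratio}
Put $t(S)=1-(1-\eps)z(S)$. Then $\sum_S w(S)/t(S)\le\gauss{2n-1}{n-1}$.
\end{prop}

\begin{proof}
Let $u(C)=f(C)/t(C_n)$. Consider the space of functions with sum zero on all rows and columns. It lies in $U_2$, because on each $n$-space an element of $U_1$ is a function of the row plus a function of the column. The projection of $u$ onto this space is $f''/t$. Hence \eqref{E:hoffman} gives
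\[
(q^n+1)\,\E[w/t]^2\le\E\bigl[w(1-(1-\eps)z)/t^2\bigr]=\E[w/t].
\]
There are $(q^n+1)\gauss{2n-1}{n-1}$ subspaces of dimension $n$, so the claim follows.
\end{proof}

For the rest of this section we fix a point $P$. For $1\le i\le d$, let $\Omega_i$ be the set of chambers with $P\subseteq C_i$ and $P\not\subseteq C_{i-1}$. Then $|\Omega_i|=\alpha q^{i-1}/[n]$ and $\C(P)=\Omega_1\cup\dots\cup\Omega_n$. The stabilizer of $P$ is transitive on each $\Omega_i$. Put
\[
X=\frac{|M\cap\C(P)|}{\alpha},\qquad b_j=\frac{|M\cap\Omega_j|}{\alpha},\qquad b=\sum_{j>n}b_j .
\]

\begin{lemma}\label{L:energy}
If $u$ vanishes outside $\C(P)$ and has sum zero on every $\Omega_i$, then $q^{d}\|Au\|^2\le\tau\|u\|^2$.
\end{lemma}

\begin{proof}
As $u_0=0$, it suffices to show that $g=u_1$ satisfies $\|g\|^2\le\eps\|u\|^2$. Write $g(C)=\sum_ja_j(C_j)$. By $2$-transitivity on points, balanced functions $a,a'$ satisfy
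\[
\E[a(C_i)a'(C_j)]=G_{ij}\sum_Qa(Q)a'(Q)
\]
for a fixed matrix $G$. This matrix is positive definite, since the representation of elements of $U_1$ is unique. Let $a$ be the characteristic function of $P$ minus $1/[d]$. Then $u$, and therefore $g$, is orthogonal to $a(C_i)$ for every $i$. Hence $a_j(P)=0$ for all $j$.

We claim that the mean of $g^2$ over $\C(P)$ is at most $\frac{[d-1]}{[d-2]}\|g\|^2$. The mean of $g^2$ over the chambers on $S$ is the square of the mean of $g$, plus the variances of $\sum_{j>n}a_j(C_j)$ and $\sum_{j<n}a_j(C_j)$. Use \eqref{E:dual} for the first two terms, and diagonalize the analogues of $G$ for $V/S$ and $S$. This writes the mean as a sum of expressions
\[
\Bigl(\sum_{H\supseteq S}a(H)\Bigr)^2,\qquad \sum_{H,H'\supseteq S}(a(H)-a(H'))^2,\qquad \sum_{Q,Q'\subseteq S}(a(Q)-a(Q'))^2.
\]
Here each $a$ is a linear combination of the $a_j$ that does not depend on $S$, so $a(P)=0$. It suffices to prove the claim for each expression.

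Consider a $2$-design with $v$ elements and block size $l$, and a function $a$ with sum zero. For a random block, the mean of the squared sum of $a$ and the mean of the sum of its squared differences are, respectively,
\[
\frac{l(v-l)}{v(v-1)}\sum a^2\qquad\text{and}\qquad\frac{2l(l-1)}{v-1}\sum a^2.
\]
The $n$-spaces define such a design on the $[d]$ hyperplanes, with $l=[n]$. The $n$-spaces on $P$ define one on the $[d-1]$ hyperplanes on $P$. By \eqref{E:dual}, $a(H)$ sums to zero in both cases. So the condition $P\subseteq S$ multiplies the means of the first two expressions by at most $([d]-1)/([d-1]-1)=[d-1]/[d-2]$.

The third expression is at most $2[n]\sum_{Q\subseteq S}a(Q)^2$. As $a(P)=0$, its mean over the $S$ on $P$ is at most $\frac{2[n]([n]-1)}{[d]-1}\sum a^2$, which is its mean over all $S$. The claim is proved.

The set $\C(P)$ has density $1/(q^n+1)$, and $[d-1]/[d-2]\le\eps(q^n+1)$. Thus $\|g\|^2=\langle u,g\rangle\le\sqrt\eps\,\|u\|\,\|g\|$.
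\end{proof}

\begin{prop}\label{P:expansion}
The inequality
\begin{equation}\label{E:expansion}
b\le(1-X)(\kappa b+\tau)
\end{equation}
holds for $\kappa=\theta q/(q-1)$. If $b_{n+1}\le2b/(q+1)$, it also holds for $\kappa=\theta\bigl(1+\frac1{q(q-1)}\bigr)$.
\end{prop}

\begin{proof}
Assume $b>0$. Let $\chi$ be the characteristic function of $M\setminus\C(P)$ and put $h=q^nA\chi$. Then $h$ vanishes on $M$.

Let $C\in\Omega_i$ and let $D$ be a random chamber opposite to $C$. Then $D_j$ is a random complement of $C_{d-j}$. It contains $P$ with probability $0$ if $j\le d-i$, and with probability $q^{j-d}$ otherwise. The density of $M$ in $\Omega_j$ is $b_j[n]q^{1-j}$. Hence, for $i\le n$, the mean of $h$ on $\Omega_i$ is
\[
\beta_i=\theta\Bigl(\frac{b_{d+1-i}}{q-1}+\sum_{j\ge d+1-i}b_j\Bigr).
\]
Summing geometric series gives
\[
\sum_{i\le n}\frac{q^{i-1}}{[n]}\beta_i=b,\qquad
\sum_{i\le n}\frac{q^{i-1}}{[n]}\beta_i^2=\theta b^2+\frac{\theta}{q-1}\sum_{j>n}q^{n+1-j}b_j^2 .
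\]
The last sum over $j$ is at most $b_{n+1}^2+(b-b_{n+1})^2/q$. This is at most $b^2$ in general, and at most $b^2/q$ if $b_{n+1}\le2b/(q+1)$. So the second expression is at most $\kappa b^2$ in both cases.

Let $u=h-\beta_i$ on $\Omega_i$ for $i\le n$, and $u=0$ elsewhere. Lemma~\ref{L:energy} gives
\[
\|u\|^2=\langle u,h\rangle=q^n\langle Au,\chi\rangle\le\sqrt\tau\,\|u\|\,\|\chi\|,
\]
so $u^2$ has mean at most $\tau b$ on $\C(P)$. Thus, on $\C(P)$, the function $h$ has mean $b$, has mean square at most $\kappa b^2+\tau b$, and is supported on a set of density at most $1-X$. The Cauchy--Schwarz inequality gives \eqref{E:expansion}.
\end{proof}

The images in $V/P$ of the subspaces of a chamber $C$ form a chamber $\bar C$ of $V/P$. A chamber $C\in\Omega_{n+1}$ is determined by $\bar C$ and the complement $C_n$ of $P$ in $C_{n+1}$. So every chamber of $V/P$ has $q^n$ \emph{lifts} in $\Omega_{n+1}$, and they form an affine space.

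\begin{lemma}\label{L:middle}
We have $b_{n+1}\le\dfrac{1+\sqrt q}{[n]\,(1+q^{1/2-n})}$.
\end{lemma}

\begin{proof}
Let $y(\bar C)$ be the proportion of the lifts of $\bar C$ that lie in $M$. Then $\nu=\E y$ equals $b_{n+1}[n]q^{-n}$. If $\bar C$ and $\bar D$ are opposite, then $R=\bar C_n\cap\bar D_n$ is a point. Their lifts $C,D$ are opposite unless $C_n$ and $D_n$ contain the same point above $R$. So if $y(\bar C)y(\bar D)>0$, all lifts of $\bar C$ in $M$ agree above $R$.

Fix $\bar C$ with $y(\bar C)>0$, and let its lifts in $M$ span an affine space of dimension $e$. Then $y(\bar C)\le q^{e-n}$, and these lifts agree exactly on a subspace of codimension $e$ of $\bar C_n$. For a random $\bar D$ opposite to $\bar C$, the point $R$ is a random point of $\bar C_n$ outside $\bar C_{n-1}$. Hence $y(\bar D)>0$ has probability at most $q^{-e}\le q^{-n}/y(\bar C)$. Using $2y(\bar C)y(\bar D)\le y(\bar C)^2+y(\bar D)^2$ on the pairs with both values positive, we obtain
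\[
q^{-n}\nu\ge\langle y,A_{d-1}y\rangle\ge\nu^2-q^{1/2-n}(\nu-\nu^2).
\]
The statement follows.
\end{proof}

For $D\notin\C(P)$, let $N(D)$ be the set of chambers of $\C(P)$ opposite to $D$. There are $q^{n(n-1)}$ complements of $D_n$ on $P$, and each carries $q^{n(n-1)}$ chambers opposite to $D$. So $|N(D)|=k$. We call $D,D'\notin\C(P)$ \emph{twins} if they are equal or are lifts in $\Omega_{n+1}$ of the same chamber of $V/P$.

\begin{lemma}\label{L:twins}
Let $D,D'\notin\C(P)$. If they are twins, then $N(D)=N(D')$. Otherwise $|N(D')\setminus N(D)|\ge(q-1)k/q^2$.
\end{lemma}

\begin{proof}
Let $U\ne U'$ be subspaces of equal dimension. A random complement of $U'$ is the kernel of a random projection onto $U'$. This projection induces a random linear map $U/(U\cap U')\to U'/(U\cap U')$, which is singular with probability at least $1/q$. So the complement meets $U$ non-trivially with probability at least $1/q$. In particular, for distinct chambers $E,E'$ of any vector space, a proportion of at least $1/q$ of the chambers opposite to $E'$ are not opposite to $E$.

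Choose $C\in N(D')$ at random and put $S=C_n$ and $L=D'_n+P$. Then $S/P$ is a random complement of $L/P$. If $D_n+P\ne L$, then $S\cap D_n\ne0$ with probability at least $1/q$, and we are done.

So let $D_n+P=L$. Then $S$ is also a complement of $D_n$. The chambers on $S$ opposite to $D$ are those whose two components are opposite to the induced chambers $(D_m\cap S)_{m>n}$ and $((D_m+S)/S)_{m<n}$. Twins induce the same pair of chambers, which proves the first statement. For the second, it suffices to show that non-twins induce the same pair with probability at most $1/q$.

For $m<n$ we have $(D_m+S)\cap L=D_m+P$, and likewise for $D'$. So we may assume $D_m+P=D'_m+P$ for all $m\le n$. Then $D_m\ne D'_m$ for some $m>n$. Indeed, otherwise either $P\subseteq D_{n+1}$ and the chambers are twins, or $D_m=(D_m+P)\cap D_{n+1}=D'_m$ for all $m\le n$. Fix such an $m$.

If $P\subseteq D'_m$, then $D'_m\cap S\subseteq D_m$ would give $L\subseteq D_m$ and so $D'_m=D'_n+(D'_m\cap S)\subseteq D_m$, which is false. If $P\not\subseteq D'_m$, then $D'_m\cap S$ is a random complement of $D'_n$ in $D'_m$. It lies in the proper subspace $D_m\cap D'_m$ with probability at most $1/q$.
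\end{proof}

\section{Examples}\label{S:examples}

Let $P$ be a point. Dualities of $\PG(2n-1,q)$ are automorphisms of $\Gamma$, so each example has a dual version based on a hyperplane.

\begin{example}[$\alpha$ chambers]
The set $\C(P)$.
\end{example}

\begin{example}[$\alpha-k+q^n$ chambers]
Let $D$ be a chamber with $P\subseteq D_{n+1}$ and $P\not\subseteq D_n$. Take $\C(P)\setminus N(D)$ together with the $q^n$ chambers $D'$ that satisfy $P\not\subseteq D'_n$, $D'_i+P=D_i+P$ for $i\le n$, and $D'_i=D_i$ for $i>n$.
\end{example}

\begin{example}[$\alpha-k+1$ chambers]
Let $D$ be a chamber with $P\not\subseteq D_{n+1}$. Take $\C(P)\setminus N(D)$ together with $D$.
\end{example}

In the last two examples the added chambers are the twins of $D$. They share $D_{n+1}$, so no two of them are opposite. Lemma~\ref{L:twins} now shows that both sets are independent and maximal. For $n=2$ these constructions appear in \cite{HM}.

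\section{The largest independent sets}

\begin{proof}[Proof of Theorem \ref{T:main}(c)]
If $|M|=\alpha$, then $\sum_Sw(S)=\gauss{2n-1}{n-1}$, and Proposition~\ref{P:ratio} forces $z(S)=0$ for all $S$. So on each $n$-space, $f$ is a function of the row plus a function of the column. As $f$ takes at most two values, one of these functions is constant. Hence an $n$-space of positive weight has a row or a column contained in $M$, and it belongs to $\K_1\cup\K_2$.

By Lemma~\ref{L:weights}(b), a spread has at most two members of positive weight. If it has two, Lemma~\ref{L:weights}(a) shows that their weights sum to less than $1$. But the expected total weight of a random spread is $1$. Therefore all weights are $0$ or $1$. The $n$-spaces of weight $1$ form an intersecting family $\K$ with $\gamma(\K)=1$, and Result~\ref{R:EKR}(a) completes the proof.
\end{proof}

\section{Proof of Theorem \ref{T:main}(a) and (b)}

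Part (a) follows from (b). Throughout this section we assume that $(n,q)\ne(3,2)$, that $M$ is a maximal independent set with $|M|>\alpha-k$, and that $M$ is neither an example from Section~\ref{S:examples} nor the dual of one. Propositions \ref{P:n4}, \ref{P:n3large} and \ref{P:n3small} together give a contradiction. For a point or hyperplane $x$ put $X(x)=|M\cap\C(x)|/\alpha$. The lemmas on $P$ apply to hyperplanes by duality.

\begin{lemma}\label{L:delta}
We have $\delta\le\frac{q-2}{q+3}$ if $q\ge3$, and $\delta<0.015$ if $q=2$. Moreover,
\begin{equation}\label{E:local}
\frac\delta q+\tau\le\frac{q-1}{q^2+q-1}.
\end{equation}
\end{lemma}

\begin{proof}
The number $\delta=(1+q^{-n})\prod_{i=1}^{2n}q^{i-1}/[i]$ decreases with $n$. For $(n,q)=(4,2)$ it is $0.0143\ldots$, and \eqref{E:local} follows for $q=2$ from $\tau\le9/64$. For $n=3$ and $y=1/q\le1/3$ we have
\begin{align*}
1/\delta&=(1+y)(1+y+y^2)^2(1+y+y^2+y^3)(1+y+\dots+y^4)\\
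&\ge1+5y+y^2(14+28y+44y^2+57y^3+62y^4)\\
&\ge1+5y+\frac{10y^2}{1-2y}=\frac{q+3}{q-2}.
\end{align*}
With this bound and $\tau\le q^{-2}+q^{-4}$, inequality \eqref{E:local} reduces to $2q^5-4q^4-5q^3-q^2-2q+3\ge0$, which holds for $q\ge3$.
\end{proof}

\begin{prop}\label{P:gap}
Let $x$ be a point or hyperplane for which \eqref{E:expansion} holds with some $0<\kappa\le q/(q-1)$. If $Y<1$ satisfies
\begin{equation}\label{E:Y}
\kappa(1-Y)<1\qquad\text{and}\qquad Y+\frac{\tau(1-Y)}{1-\kappa(1-Y)}\le1-\delta,
\end{equation}
then $X(x)<Y$.
\end{prop}

\begin{proof}
We may assume that $x=P$ is a point. If all chambers of $M\setminus\C(P)$ were twins, then $M$ would be contained in one of the examples, and hence equal to it. So $M\setminus\C(P)$ contains two non-twins. Put $b'=(q-1)\delta/q^2$. Lemma~\ref{L:twins} gives $1-X\ge\delta+b'$. Since $X+b>1-\delta$, it follows that $b>b'$.

The function $\psi(t)=t/(\kappa t+\tau)-t$ is concave for $t\ge0$. By \eqref{E:expansion} we have $\psi(b)\le1-X-b<\delta$. By \eqref{E:local} we have $\psi(b')\ge\delta$. For $b''=\tau(1-Y)/(1-\kappa(1-Y))$ we have $\psi(b'')=1-Y-b''\ge\delta$. If $X\ge Y$, then \eqref{E:expansion} gives $b\le b''$. Then $b'<b\le b''$, contrary to concavity.
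\end{proof}

By Proposition~\ref{P:expansion}, the values $\kappa=\theta q/(q-1)$ and $\kappa=q/(q-1)$ may always be used. Next we show that the heavy spaces carry many chambers of $M$. Put
\[
W_0=W(\K_0),\qquad W_1=W(\K_0\cup\K_1\cup\K_2),\qquad \xi=(1-\eps)z_0 .
\]

\begin{lemma}\label{L:heavy}
We have $W_1>1-\dfrac\delta\xi$ and $W_0>1-\dfrac{\delta}{\xi(1-2s)}$.
\end{lemma}

\begin{proof}
Proposition~\ref{P:ratio} and Lemma~\ref{L:weights}(c) give $W_1+(|M|/\alpha-W_1)/(1-\xi)\le1$. Hence $\xi(1-W_1)\le1-|M|/\alpha<\delta$.

A spread has at most one member in each $\K_i$. Let $h$ be the weight of its heavy member, with $h=0$ if there is none. By Lemma~\ref{L:weights}(a), every light member has weight at most
\begin{equation}\label{E:phi}
\min\{w_0,\phi(h)\},\qquad\text{where }\ \phi(h)=\frac{s^2(1-h)}{h+s^2(1-h)}.
\end{equation}
We have $w_0\le s(1-h)$ for $h\le w_0$, and $\phi(h)\le s(1-h)$ for $h\ge w_0$. Averaging over spreads gives $W_1\le W_0+2s(1-W_0)$, which yields the second bound.
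\end{proof}

For $n\ge4$ we need a stability result for intersecting families that includes $q=2$ and $q=3$. For larger $q$ compare \cite{BBS,Ihringer}.

\begin{lemma}\label{L:grassmann}
Let $n\ge4$ and let $\K$ be an intersecting family of $n$-spaces with $\gamma=\gamma(\K)$. Suppose $\gamma\ge2/q$ if $q\ge3$, and $\gamma\ge0.78$ if $q=2$. Then there is a point or hyperplane $x$ such that the family $\K'$ of members not incident with $x$ satisfies $\gamma(\K')\le1/(5q)$.
\end{lemma}

\begin{proof}
Let $\chi$ be the characteristic function of the chambers $C$ with $C_n\in\K$. Put $\mu=\E\chi=\gamma/(q^n+1)$ and $g=\chi_1$. The number $\lambda=\|g\|^2/\mu$ is the mean of $g$ over $\K$, and \eqref{E:hoffman} gives
\begin{equation}\label{E:lambda}
\lambda+\mu\ge\frac{\gamma-\eps}{1-\eps}.
\end{equation}
Let $\mu_x$ be the density of $\K$ among the $n$-spaces incident with $x$, and choose $x$ so that $\nu=\mu_x$ is maximal.

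Averaging over the chambers on each $n$-space commutes with $\GL(V)$. So $g$ depends only on $S=C_n$, and $g(S)=a(S)$ for a balanced $a$. Let $p_r$ be the probability that a random $n$-space contains a given $r$-space, and put $G=p_1-p_2$. Then $\|g\|^2=G\sum_Qa(Q)^2$ and
\[
a(Q)=\zeta(\mu_Q-\mu),\qquad\text{where }\ \zeta=\frac{p_1}{G}=\frac{[d]-1}{[d]-[n]}\le\frac{q^n}{q^n-1}.
\]
Dually, $g(S)=\sum_{H\supseteq S}a^*(H)$, where $a^*(H)=\zeta(\mu_H-\mu)$. We have $\|g\|^2=G\sum_Ha^*(H)^2$ and, by \eqref{E:dual}, $a^*(H)=q^{1-n}a(H)$.

Three points spanning an $r$-space lie in $[d-r]$ hyperplanes. Since $p_2-p_3=G/(q^n+q)$, there is a constant $c$ such that for $r=1,2,3$
\[
p_r=c+\frac{G}{q^{n-1}+1}\bigl(q^{n-1}\mathbf 1_{r=1}+q^{2-d}[d-r]\bigr).
\]
Expanding $a(S)^3$ and using that $a$ is balanced, we get
\[
\E[g^3]=\frac{q^{n-1}G}{q^{n-1}+1}\Bigl(\sum_Qa(Q)^3+\sum_Ha^*(H)^3\Bigr)\le2(\nu-\mu)\|g\|^2,
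\]
because $\zeta q^{n-1}\le q^{n-1}+1$.

Put $m=\gamma/(q-1)$. Then $g\ge-\zeta[n]\mu\ge-m$. On $[-m,\infty)$, the function $t^2(t+m)$ is non-negative and lies above its tangent at $\lambda$, the difference being $(t-\lambda)^2(t+2\lambda+m)$. Hence $\E[g^2(g+m)]\ge\mu\lambda^2(\lambda+m)$. Dividing by $\|g\|^2=\lambda\mu$ gives
\begin{equation}\label{E:third}
2(\nu-\mu)\ge\lambda^2-\frac{\gamma(1-\lambda)}{q-1}.
\end{equation}

By duality assume that $x$ is a point. In $V/x$, the members of $\K$ on $x$ give $(n-1)$-spaces of density $\nu$. The other members give $n$-spaces of density at least $(\gamma-\nu)/q^n$. No two of these are complementary. Applying \eqref{E:cross} to the chambers of $V/x$ that contain them, we find
\begin{equation}\label{E:nu}
\nu(\gamma-\nu)\le\eps(1-\nu).
\end{equation}
Note that $\gamma(\K')=\gamma-\nu$.

\underline{Case 1.} $q\ge3$. Since $\eps(\gamma-\eps)\ge\mu$, inequality \eqref{E:lambda} implies $\lambda\ge\gamma-\eps$. As $\eps\le q^{-3}$, inequality \eqref{E:third} gives
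\[
2\nu\ge\gamma\,\frac{q\gamma-1-(2q-1)\eps}{q-1}\ge\frac\gamma q.
\]
If also $\gamma-\nu\ge\gamma/(2q)$, then $\nu(\gamma-\nu)\ge\frac56\gamma^2/(2q)>\eps$, contradicting \eqref{E:nu}. So $\nu\ge\frac56\gamma\ge5/(3q)$, and \eqref{E:nu} gives $\gamma-\nu\le3/(5q^2)\le1/(5q)$.

\underline{Case 2.} $q=2$. Here $\eps\le1/8$ and $\mu\le\gamma/17$. With $v=(8\gamma-1)/7$ we have $\lambda\ge v-\mu$, so \eqref{E:third} gives
\[
2\nu\ge v^2-\gamma(1-v)-\frac\gamma{17}(2v+\gamma-2).
\]
For $\gamma\ge0.78$ the right side is increasing and exceeds $0.35$. The concave function $t(\gamma-t)-(1-t)/8$ is positive at $t=0.175$ and at $t=\gamma-0.1$. By \eqref{E:nu}, therefore, $\nu>\gamma-0.1$.
\end{proof}

\begin{prop}\label{P:n4}
The case $n\ge4$ does not occur.
\end{prop}

\begin{proof}
Put $y=1/q$. We have $z_0\ge\omega(1-w_0/\eta)$ and $\prod_{i>n}(1-y^i)\ge1-y^n/(q-1)$. So Lemma~\ref{L:heavy} gives
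\[
1-W_0<R:=\frac{(1-y)^n(1+y^n)}{\bigl(1-\frac{y^n}{q-1}\bigr)(1-\eps)(1-2s)(1-w_0/\eta)}.
\]
This bound decreases with $n$, so we evaluate it at $n=4$. For $q=2$ it is less than $0.22$, and for $q=3$ it is less than $0.32$. For $q\ge4$ we have $w_0/\eta\le y^2(q+2)/2\le\frac34y$, and hence
\[
R\le\frac{(1-y)^4}{1-\frac34y-2y^2-y^3-2y^4}\le\frac{(1-y)^4}{1-1.35y}\le1-2y.
\]
Thus $W_0>0.78$ for $q=2$, and $W_0>2/q$ for $q\ge3$. Since $\gamma(\K_0)\ge W_0$, Lemma~\ref{L:grassmann} provides $x$ with $X(x)\ge W_0-1/(5q)$.

We apply Proposition~\ref{P:gap} with $\kappa=q/(q-1)$. For $q=2$ we have $X(x)>0.68$, but $Y=2/3$ satisfies \eqref{E:Y}, as $2/3+\tau<0.81$. For $q\ge3$ we have $X(x)>1.8/q$, but $Y=1.8/q$ satisfies \eqref{E:Y}, as
\[
Y+\frac{(q-1)\tau}{0.8}\le\frac{1.8}q+\frac{1.25}{q^2}\le\frac5{q+3}\le1-\delta.
\]
Both cases are contradictory.
\end{proof}

From now on $n=3$, so that $\omega=q^3/((q+1)(q^2+q+1))$. Substituting into the definitions and into Lemma~\ref{L:heavy} gives the following bounds.

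\begin{center}\small
\begin{tabular}{|c|cccccccc|}
\hline
$q$&3&4&5&7&8&9&11&13\\
\hline
$\delta<$&.1625&.2626&.3476&.4753&.5233&.5636&.6271&.6749\\
$\xi>$&.3568&.4819&.5711&.6853&.7233&.7535&.7981&.8295\\
$W_1>$&.544&.455&.391&.306&.276&.252&.214&.186\\
$W_0>$&.259&.273&.258&.222&.206&.192&.168&.150\\
\hline
\end{tabular}
\end{center}

\begin{prop}\label{P:n3large}
The case $n=3$, $q\ge5$ does not occur.
\end{prop}

\begin{proof}
Put $Y=0.258$ for $q=5$, and $Y=1.5/q$ for $q\ge7$. Then $Y>\gamma^*$. We claim that $W_0>Y$. For $q\le13$ this is in the table. For $q\ge16$ we use $\omega/\eta\le q/2$ and $\eta\le2/(q+1)$ to get
\[
1-z_0=\frac{\eta^2+\omega w_0s}{\eta-\omega w_0(1-s)}\le\frac{\eta+s^2\omega/\eta}{1-s\omega/\eta}\le\frac87\cdot\frac2q<\frac{2.3}q.
\]
Hence $\xi(1-2s)\ge1-2.87/q$. As $(1-2.87/q)(1-1.5/q)\ge(q-2)/(q+3)\ge\delta$, the claim follows from Lemma~\ref{L:heavy}.

By Result~\ref{R:EKR}(b), some point or hyperplane $x$ is incident with all heavy spaces. Thus $X(x)\ge W_0>Y$. However, \eqref{E:Y} holds. For $q=5$ and $\kappa=\theta q/(q-1)=1.24$, the sum in \eqref{E:Y} is less than $0.645$. For $q\ge7$ and $\kappa=q/(q-1)$, it is at most $Y+2(q-1)\tau\le3.5/q\le5/(q+3)$. This contradicts Proposition~\ref{P:gap}.
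\end{proof}

\begin{prop}\label{P:n3small}
The case $n=3$, $q\in\{3,4\}$ does not occur.
\end{prop}

\begin{proof}
Let $x$ be any point or hyperplane. We first apply Proposition~\ref{P:gap} with $\kappa=\theta q/(q-1)$. We take $Y=0.43$ for $q=3$ and $Y=1/3$ for $q=4$; the sum in \eqref{E:Y} is then less than $0.829$ and $0.688$, respectively. In both cases we get $b>1-\delta-Y>0.4$.

Lemma~\ref{L:middle} gives $b_4<0.198$ for $q=3$ and $b_4<0.139$ for $q=4$. So $b_4\le2b/(q+1)$, and \eqref{E:expansion} holds with $\kappa=91/81$ and $\kappa=273/256$, respectively. For these values and $Y=0.255$, the sum in \eqref{E:Y} is less than $0.82$ and $0.5$. Hence $X(x)<0.255$ for all $x$.

By Result~\ref{R:EKR}(b), every intersecting family $\K$ therefore satisfies $\gamma(\K)\le\gamma^*$ or $W(\K)<0.255$. Here $\gamma^*<0.42$ for $q=3$ and $\gamma^*<0.305$ for $q=4$. Since $W_0>0.255$, we have $\gamma(\K_0)\le\gamma^*$. Let $\mathcal F$ be the family of $3$-spaces of weight greater than $\eta$. It is contained in each of $\K_0$, $\K_1$ and $\K_2$.

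\underline{Case 1.} $\gamma(\K_1)\le\gamma^*$ and $\gamma(\K_2)\le\gamma^*$. Heavy spaces outside $\mathcal F$ have weight at most $\eta$, and light spaces have weight at most $w_0$. As $\eta+2w_0<1$, we obtain
\[
W_1\le\gamma(\mathcal F)+(\eta+2w_0)(\gamma^*-\gamma(\mathcal F))\le\gamma^*.
\]
This contradicts the table.

\underline{Case 2.} $W(\K_1)<0.255$ or $W(\K_2)<0.255$. Then $W(\mathcal F)<0.255$. Consider the members of a spread that lie in $\K_0\cup\K_1\cup\K_2$. If one of them is in $\mathcal F$, it is the only one. If none is heavy, their total weight is at most $2w_0$. If one is heavy of weight $h\le\eta$, then by \eqref{E:phi} their total weight is at most $h+2\min\{w_0,\phi(h)\}$.

Since $\phi$ is convex and $\phi(w_0)=w_0$, the last quantity is at most $\max\{3w_0,\eta+2\phi(\eta)\}$. As $\phi(\eta)=1/(2q^2+2q+2)$, this is less than $\Lambda$, where $\Lambda=0.56$ for $q=3$ and $\Lambda=0.44$ for $q=4$. Averaging over spreads gives
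\begin{align*}
W_1&\le W(\mathcal F)+\Lambda\bigl(\gamma(\K_0)-\gamma(\mathcal F)\bigr)+2w_0\bigl(1-\gamma(\K_0)\bigr)\\
&\le0.255(1-\Lambda)+(\Lambda-2w_0)\gamma^*+2w_0 .
\end{align*}
This is less than $0.535$ for $q=3$ and less than $0.432$ for $q=4$, again contradicting the table.
\end{proof}

Theorem~\ref{T:main} is now proved.

\begin{thebibliography}{99}
\bibitem{BBS} A.~Blokhuis, A.~E.~Brouwer and T.~Sz\H{o}nyi. On the chromatic number of $q$-Kneser graphs. \emph{Des. Codes Cryptogr.} 65 (2012), 187--197.
\bibitem{Brouwer} A.~E.~Brouwer. The eigenvalues of oppositeness graphs in buildings of spherical type. In \emph{Combinatorics and Graphs}, Contemp. Math. 531 (2010), 1--10.
\bibitem{DMM} J.~De Beule, S.~Mattheus and K.~Metsch. An algebraic approach to Erd\H{o}s--Ko--Rado sets of flags in spherical buildings. \emph{J. Combin. Theory Ser. A} 192 (2022), 105657.
\bibitem{EFF} D.~Ellis, Y.~Filmus and E.~Friedgut. A quasi-stability result for dictatorships in $S_n$. \emph{Combinatorica} 35 (2015), 573--618.
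\bibitem{H24} P.~Heering. On the largest independent sets in the Kneser graph on chambers of $\PG(4,q)$. arXiv:2405.20891.
\bibitem{H26} P.~Heering. Cocliques in the Kneser graph on $(n-1,n)$-flags of $\PG(2n,q)$. arXiv:2603.09769.
\bibitem{HLM} P.~Heering, J.~Lansdown and K.~Metsch. Maximum Erd\H{o}s--Ko--Rado sets of chambers and their antidesigns in vector-spaces of even dimension. arXiv:2406.00740.
\bibitem{HM} P.~Heering and K.~Metsch. Maximal cocliques and the chromatic number of the Kneser graph on chambers of $\PG(3,q)$. arXiv:2311.10392.
\bibitem{Ihringer} F.~Ihringer. The chromatic number of the $q$-Kneser graph for large $q$. \emph{Electron. J. Combin.} 26(1) (2019), P1.50.
\bibitem{IK} F.~Ihringer and A.~Kupavskii. Structure of $t$-intersecting families of vector spaces. arXiv:2605.02698.
\bibitem{Newman} M.~W.~Newman. \emph{Independent Sets and Eigenspaces}. PhD thesis, University of Waterloo, 2004.
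\end{thebibliography}

\end{document}
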